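\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\w}{\mathsf{w}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Covexillary mask formulas]{Mask formulas for covexillary Kazhdan--Lusztig polynomials on every reduced expression}
\author{Claude}
\date{Autonomous unpublished manuscript}

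\begin{abstract}
We construct a bounded admissible set of masks, in the sense of Deodhar, on every reduced expression of every covexillary permutation. Membership is decided by a combinatorial rule that runs in polynomial time. This extends the theorems of Jones and Woo, which treat one commutation class of expressions for each cograssmannian permutation. On a standard expression our rule has a closed form. We reach all other expressions by carrying a mask through braid moves, and we control its defects by a discrepancy inequality on Bott--Samelson resolutions. For an arbitrary Coxeter group we also single out, by linear algebra, a bounded admissible set that is compatible with Bruhat order.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials $P_{x,w}(q)$ of \cite{KL} have nonnegative coefficients. This was proved for Weyl groups in \cite{KL2} and for all Coxeter groups by Elias and Williamson \cite{EW}. Neither proof identifies a set of combinatorial objects that the coefficients count.

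Deodhar \cite{D} suggested looking for these objects among the subexpressions, or {\it masks}, of a reduced expression for $w$. He showed that every {\it bounded admissible} set of masks computes the polynomials $P_{x,w}(q)$. Given nonnegativity, he also showed by a recursion that such sets exist. The problem is to describe one directly.

Billey and Warrington \cite{BW} proved that in type $A$ the set of all masks works exactly for the $321$-hexagon-avoiding permutations, and Agrawal and Sotirov \cite{AS} extended the model to products of parabolic elements. Closest to this paper is the work of Jones and Woo \cite{JW}. They gave two constructions for cograssmannian permutations, on a particular commutation class of reduced expressions. They proposed extending these to the {\it covexillary} permutations, those that avoid $3412$. The polynomials themselves are known in this case: Lascoux \cite{L} extended to it the tree formula of Lascoux and Sch\"utzenberger \cite{LS}.

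We carry out this extension and also remove the restriction on the expression. Our main result, Theorem~\ref{t:main}, is as follows.

\begin{quote}
{\it On every reduced expression of every covexillary $w\in S_n$ there is an explicit bounded admissible set of masks, with membership decidable in time polynomial in $n$.}
\end{quote}

Our first construction applies to a standard expression for $w$. This expression contains one block of letters for each edge of Lascoux's tree. An edge with label $t$ simply asks that the last $t$ letters of its block be the defects.

Our second construction applies to any expression. The defect sets of the masks for a fixed $x$ form a simplicial complex, and this reduces the problem to finding one mask for $x$ with at least $\deg P_{x,w}$ defects. We write down a mask on the standard expression and carry it to the given one by a local rule for braid moves. A move can destroy defects. We prove that at least $\deg P_{x,w}$ of them always remain, using a differential form supplied by a theorem of Li and Yong \cite{LY}. This argument was suggested by Totaro's theorem that small resolutions are relative minimal models \cite{T}. Geometry is used only in the proof, and not in the rule.

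Jones and Woo also raised the question of further conditions that would single out a mask set, and the same issue is discussed by Libedinsky and Williamson \cite{LW}. Our first construction is {\it monotone}: a defect set used for $y$ is used for every $x\le y$. In Theorem~\ref{t:general} we produce a distinguished monotone bounded admissible set on any reduced expression in any Coxeter group. That construction uses linear algebra in dimension $2^{\ell(w)}$, so it is not a combinatorial rule. We do not obtain a combinatorial rule for all permutations. One that ran in polynomial time would place the coefficients of $P_{x,w}(q)$ in $\#\mathsf P$, which to our knowledge is open.

Section~\ref{s:masks} recalls Deodhar's model. Section~\ref{s:standard} gives the first construction. In Section~\ref{s:braid} we define the rule for braid moves and relate it to Bott--Samelson resolutions, and in Section~\ref{s:any} we give the second construction. Section~\ref{s:general} treats arbitrary Coxeter groups.

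\section{Deodhar's model and the complex of defect sets}\label{s:masks}

Let $\w=\w_1\cdots\w_\ell$ be an expression in the generators of a Coxeter group $W$, and let $e$ be the identity. A {\bf mask} on $\w$ is a vector $\sigma\in\{0,1\}^\ell$. Put $y_k=\w_1^{\sigma_1}\cdots\w_k^{\sigma_k}$. We call $\sigma$ a mask {\bf for} the element $\w^\sigma=y_\ell$. Position $k$ is a {\bf defect} if $y_{k-1}\w_k<y_{k-1}$, and $d(\sigma)$ is the number of defects. Let $\Delta_x(\w)$ be the family of defect sets of masks for $x$.

\begin{lemma}\label{l:backward}
Given $x\in W$ and $D\subseteq\{1,\dots,\ell\}$, set $y_\ell=x$. For $k=\ell,\dots,1$, let $y_{k-1}$ be the longer of $y_k$ and $y_k\w_k$ if $k\in D$, and the shorter if $k\notin D$.
\begin{enumerate}
\item We have $D\in\Delta_x(\w)$ if and only if $y_0=e$. The mask for $x$ with defect set $D$ is then unique, and we denote it by $\sigma(x,D)$.
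\item If $D\in\Delta_x(\w)$, $D'\subseteq D$ and $x'\le x$, then $D'\in\Delta_{x'}(\w)$.
\end{enumerate}
\end{lemma}

Part (1) and the case $D'=D$ of part (2) are from \cite[Section 3]{JW}.

\begin{proof}
Part (1) restates the definition of a defect. By the lifting property \cite[Proposition 2.2.7]{BB}, the maps $y\mapsto\min(y,ys)$ and $y\mapsto\max(y,ys)$ preserve Bruhat order for each generator $s$. The first is bounded above by the second. Hence the sequence built from $(x',D')$ satisfies $y'_k\le y_k$ for all $k$, and $y_0=e$ forces $y'_0=e$.
\end{proof}

In $S_n$, the step for $\w_k=s_i$ compares the entries in positions $i$ and $i+1$ of the one-line notation. It puts the larger one on the left if $k\in D$, and the smaller one on the left otherwise.

Now let $\w$ be a reduced expression for $w\ne e$. For a set $\E$ of masks, define the Hecke algebra element
\[ h(\E)=q^{-\ell(w)/2}\sum_{\sigma\in\E}q^{d(\sigma)}T_{\w^\sigma}. \]

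\begin{definition}[\cite{D}]
The set $\E$ is {\bf admissible} if it contains $(1,\dots,1)$, is closed under changing the last entry of a mask, and $h(\E)$ is invariant under the bar involution. It is {\bf bounded} if $2d(\sigma)<\ell(w)-\ell(\w^\sigma)$ for all $\sigma\in\E$ with $\w^\sigma\neq w$.
\end{definition}

For such a set, $h(\E)$ is the Kazhdan--Lusztig basis element $C'_w=q^{-\ell(w)/2}\sum_xP_{x,w}(q)T_x$. We call $\E$ {\bf monotone} if $\sigma(y,D)\in\E$ and $x\le y$ imply $\sigma(x,D)\in\E$.

\begin{lemma}\label{l:criterion}
Suppose that for each $x\le w$ we have $\mathcal D_x\subseteq\Delta_x(\w)$ with $\sum_{D\in\mathcal D_x}q^{|D|}=P_{x,w}(q)$ and $\mathcal D_x=\mathcal D_{x\w_\ell}$. Then $\E=\{\sigma(x,D):x\le w,\ D\in\mathcal D_x\}$ is bounded and admissible.
\end{lemma}

\begin{proof}
We have $h(\E)=C'_w$, which gives boundedness and bar invariance. The only mask for $w$ is $(1,\dots,1)$, so it lies in $\E$. Changing the last entry of $\sigma(x,D)$ gives $\sigma(x\w_\ell,D)$.
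\end{proof}

We will also use the identity $P_{x,w}=P_{xs,w}$ for right descents $s$ of $w$ \cite{KL}.

\section{The standard construction}\label{s:standard}

\subsection{Lascoux's formula}
Let $E$ be the standard flag in $\C^n$ and $B\subset\GL_n$ its stabilizer. We identify $x\in S_n$ with the matrix sending $e_k$ to $e_{x(k)}$, and put
\[ r_x(a,b)=\dim(E_a\cap xE_b)=\#\{k\le b:x(k)\le a\}. \]
Then $x\le w$ if and only if $r_x\ge r_w$. By \cite{F}, it suffices to test this at the points $(a,b)$ with $w(b)\le a<w(b+1)$ and $w^{-1}(a)\le b<w^{-1}(a+1)$, and these points form a chain in the product order when $w$ is covexillary.

From here through Section~\ref{s:any}, fix a covexillary $w\neq e$. Fix also a lattice path from $(0,0)$ to $(n,n)$ through this chain, with steps $(1,0)$ and $(0,1)$. At each step $r_w$ grows by $0$ or $1$. For $1\le j\le n$, let $(a_j,b_j)$ be the first point of the path at which $r_w=j$. Set
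\[ m_j=a_j+b_j,\qquad c_j(x)=r_x(a_j,b_j)-j. \]
The sequences $(a_j)$ and $(b_j)$ weakly increase, and $a_j,b_j\ge j$. We have $x\le w$ if and only if all $c_j(x)\ge0$.

The spaces $G_{a+b}=E_a\oplus E_b$, for $(a,b)$ on the path, form a complete flag in $\C^{2n}$. Sending $g$ to its graph $\{(gv,v):v\in\C^n\}$ embeds $\GL_n$ as an open subset of $\operatorname{Gr}(n,2n)$. The graph meets $G_{a+b}$ in dimension $\dim(E_a\cap gE_b)$. Therefore
\[ \X_w:=\overline{BwB}\subseteq\GL_n\quad\text{is open in}\quad \Omega=\{V:\dim(V\cap G_{m_j})\ge j\text{ for all }j\}. \]
This embedding is due to Singh \cite{S}; see also \cite{AIJK,J}. The Schubert variety $\Omega$ has dimension $\sum_j(m_j-j)$, and $\dim\X_w=\ell(w)+\binom{n+1}2$. Hence
\begin{equation}\label{e:length}
\ell(w)=\sum_j(a_j+b_j-2j).
\end{equation}

Write a string of length $2n$ with ``('' in positions $m_1,\dots,m_n$ and ``)'' elsewhere, and match the parentheses. If the parenthesis in position $m_j$ is matched, call the resulting pair {\bf pair $j$}. The pairs are the edges of the Lascoux--Sch\"utzenberger tree. A {\bf labelling} is a vector $t\in\mathbb Z_{\ge0}^n$ such that $t_j=0$ when position $m_j$ is unmatched, and $t_i\le t_j$ when pair $i$ encloses pair $j$. Put $|t|=\sum_jt_j$, and let
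\[ \mathcal T(x)=\{\text{labellings }t:t_j\le c_j(x)\text{ for all }j\}. \]

\begin{theorem}[\cite{LS,L}]\label{t:lascoux}
For $x\le w$ we have $P_{x,w}(q)=\sum_{t\in\mathcal T(x)}q^{|t|}$.
\end{theorem}

This is the formula of \cite{LS} for the local intersection cohomology of $\Omega$ at the graph of $x$. The usual statement imposes $t_j\le c_j(x)$ only on innermost pairs, and the other inequalities follow. Indeed, if pair $j$ is not innermost then $m_{j+1}=m_j+1$, so $c_{j+1}(x)\le c_j(x)$, while $t_j\le t_{j+1}$.

The set $\mathcal T(x)$ has a largest element $\bar t(x)$. Its entry at pair $j$ is the minimum of $c_i(x)$ over $i=j$ and all pairs $i$ enclosed by pair $j$. Thus
\begin{equation}\label{e:degree}
\deg P_{x,w}=|\bar t(x)|.
\end{equation}
If $x\le y$ then $\mathcal T(y)\subseteq\mathcal T(x)$. Comparing cardinalities gives
\begin{equation}\label{e:descent}
\mathcal T(x)=\mathcal T(xs)\quad\text{for every right descent $s$ of $w$.}
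\end{equation}

\subsection{Masks on the standard expression}
Define the possibly empty blocks
\[ \su_j=s_{a_j-1}\cdots s_{j+1}s_j,\qquad \sv_j=s_js_{j+1}\cdots s_{b_j-1}, \]
and the {\bf standard expression}
\[ \w^\circ=\su_1\su_2\cdots\su_n\,\sv_n\cdots\sv_2\sv_1. \]
For a vector $t$ with $0\le t_j\le b_j-j$, let $D(t)$ consist of the positions of the last $t_j$ letters of each block $\sv_j$. Note that $c_j(x)\le b_j-j$.

\begin{lemma}\label{l:sort}
If $0\le t_j\le c_j(x)$ for all $j$, then $D(t)\in\Delta_x(\w^\circ)$.
\end{lemma}

\begin{proof}
Run the algorithm of Lemma~\ref{l:backward}. It treats $\sv_1,\dots,\sv_n$ first. We claim that $\sv_j$ leaves an entry at most $a_j$ in position $j$, where later blocks $\sv_i$ do not disturb it.

The blocks before $\sv_j$ permute only the first $b_j$ positions. By induction, they leave entries at most $a_j$ in positions $1,\dots,j-1$. So $c_j(x)+1\ge t_j+1$ of the entries in positions $j,\dots,b_j$ are at most $a_j$. The block $\sv_j$ first brings the largest of the last $t_j+1$ of these positions to position $b_j-t_j$. It then brings the smallest entry in positions $j,\dots,b_j-t_j$ to position $j$. Either those last $t_j+1$ entries are all at most $a_j$, or some entry in positions $j,\dots,b_j-t_j-1$ is. The claim follows in both cases.

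We have reached a permutation $\kappa$ with $\kappa(j)\le a_j$ for all $j$. The algorithm now treats $\su_n,\dots,\su_1$, which contain no defects. Suppose that just before $\su_j$ the entries after position $j$ are increasing. The first $j$ entries are still $\kappa(1),\dots,\kappa(j)$, so the values greater than $a_j$ fill the positions after $a_j$. The block $\su_j$ inserts $\kappa(j)$ into the increasing sequence in positions $j+1,\dots,a_j$. Hence the entries after position $j-1$ become increasing, and the algorithm ends at $e$.
\end{proof}

Taking $x=w$ and $t=0$ shows that $\w^\circ$ has a subexpression for $w$. By \eqref{e:length} it has $\ell(w)$ letters, so it is a reduced expression for $w$.

\begin{theorem}\label{t:standard}
The set
\[ \E^\circ=\{\sigma(x,D(t)):x\le w,\ t\in\mathcal T(x)\} \]
is bounded, admissible and monotone on $\w^\circ$.
\end{theorem}

\begin{proof}
The masks exist by Lemma~\ref{l:sort}. The map $t\mapsto D(t)$ is injective and $|D(t)|=|t|$. Thus Theorem~\ref{t:lascoux} and \eqref{e:descent} verify the hypotheses of Lemma~\ref{l:criterion}. Monotonicity holds because $\mathcal T(y)\subseteq\mathcal T(x)$ for $x\le y$.
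\end{proof}

\begin{remark}
For $t\in\mathcal T(e)$, the conditions $\dim(V\cap G_{m_j})\ge j+t_j$ define a Schubert variety in $\operatorname{Gr}(n,2n)$. Its intersection with $\GL_n$ is closed, irreducible and $B\times B$-stable, so it equals $\X_{x(t)}$ for some $x(t)$. The masks of $\E^\circ$ with defect set $D(t)$ therefore contribute $q^{|t|}\sum_{x\le x(t)}T_x$ to $q^{\ell(w)/2}C'_w$. This extends the expansion into principal order ideals found in \cite[Section 4]{JW}.
\end{remark}

\begin{example}\label{x:standard}
For $w=52341$ we may take $(a_j,b_j)=(2,2),(3,3),(4,4),(4,5),(5,5)$. Then $\w^\circ=s_1s_2s_3s_4s_3s_2s_1$, and there are two pairs, neither enclosing the other. For $x=21354$ we have $c_1(x)=c_2(x)=1$. The masks for $x$ in $\E^\circ$ are
\[ 0001001,\qquad 1001000,\qquad 0101011,\qquad 1101010. \]
Their defect sets are $\emptyset$, $\{7\}$, $\{6\}$ and $\{6,7\}$, so $P_{x,w}=1+2q+q^2$.
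\end{example}

\section{Braid moves and Bott--Samelson resolutions}\label{s:braid}

\subsection{Transport of masks}
Suppose that $\w'$ is obtained from the reduced expression $\w$ by one move. We define the {\bf transport} $\sigma'$ on $\w'$ of a mask $\sigma$ on $\w$. For a commutation, exchange the two mask values.

For a braid move in positions $k+1,k+2,k+3$, in either direction between $s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$, only these three mask values change. Call the move {\bf even} or {\bf odd} for $\sigma$ according to the parity of the number of inversions in $(y_k(i),y_k(i+1),y_k(i+2))$. The new values are given by this table.
\[
\begin{array}{l|cccccccc}
\text{old values}&000&101&010&100&001&110&011&111\\ \hline
\text{new values, even}&000&101&100&010&010&011&110&111\\
\text{new values, odd}&000&000&001&010&010&011&110&111
\end{array}
\]
In every case $\sigma$ and $\sigma'$ are masks for the same permutation. The number of defects can drop, as it does for the mask $100$ on $s_1s_2s_1$.

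\begin{lemma}\label{l:moves}
Given two reduced expressions for a permutation in $S_n$, a sequence of $O(n^4)$ moves connecting them can be found in polynomial time.
\end{lemma}

\begin{proof}
We use the familiar reduction to normal form. Scan an expression from the left, maintaining a consecutive factor $\mathsf c=s_{n-1}s_{n-2}\cdots s_m$, initially empty with $m=n$. The next letter $s_i$ has $i\ne m$, because the expression is reduced. If $i=m-1$, it joins $\mathsf c$. If $i<m-1$, it commutes past $\mathsf c$. If $i>m$, commutations and one braid move turn $\mathsf cs_i$ into $s_{i-1}\mathsf c$. After $O(n^3)$ moves we have an expression in $S_{n-1}$ followed by $\mathsf c$. Recursing, we reach an expression that depends only on the permutation.
\end{proof}

\subsection{Cells}
The {\bf pivot} of a nonzero vector is the index of its last nonzero coordinate. A flag $V$ has {\bf position} $y$ if $V\in ByE$. Equivalently, for each $i$ the vectors in $V_i$ have pivots $y(1),\dots,y(i)$.

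The {\bf Bott--Samelson variety} $Z_\w$ consists of the galleries of flags $(V^0=E,V^1,\dots,V^\ell)$ in which $V^{k}$ agrees with $V^{k-1}$ except possibly in dimension $i$, where $\w_k=s_i$. It is smooth and projective. The map to $V^\ell$ is a resolution of the Schubert variety $X_w=\X_w/B$ and is an isomorphism over the open Schubert cell. The {\bf cell} $C_\sigma$ consists of the galleries in which each $V^k$ has position $y_k$. The cells partition $Z_\w$; see \cite{G} and \cite[Section 5]{JW}.

We use the following chart $\C^\ell\subset Z_\w$ attached to $\sigma$. Start with $g_0=1$. When $\w_k=s_i$, obtain $g_k$ from $g_{k-1}$ by exchanging columns $i$ and $i+1$ if $\sigma_k=1$, and then in either case adding $z_k$ times column $i+1$ to column $i$. Put $V^k=g_kE$. Induction on $k$ shows that $C_\sigma$ is the coordinate subspace
\begin{equation}\label{e:cell}
z_k=0\quad\text{for all $k$ with }y_k<y_k\w_k,
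\end{equation}
and that on this subspace the columns of $g_k$ have pivots $y_k(1),\dots,y_k(n)$. The free coordinates sit at the non-defects with value $1$ and the defects with value $0$. Consequently
\begin{equation}\label{e:dim}
\dim C_\sigma=\ell(\w^\sigma)+d(\sigma).
\end{equation}

For an irreducible subvariety $C$ of positive codimension in a smooth variety $Z$, let $\ord_C$ be the valuation given by order of vanishing at the generic point of $C$. It is the valuation of the exceptional divisor of the blow-up along $C$. A {\bf general arc through $C$}, with parameter $\eps$, passes through a general point of $C$ in a general direction. Such arcs lift to arcs through general points of the exceptional divisor. So if $Z$ and $Z'$ are resolutions of the same variety, the limits of these arcs in $Z'$ are the general points of the center of $\ord_C$ on $Z'$.

\begin{lemma}\label{l:transport}
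Let $\sigma'$ be the transport of $\sigma\ne(1,\dots,1)$. The limit in $Z_{\w'}$ of a general arc through $C_\sigma$ lies in $C_{\sigma'}$.
\end{lemma}

\begin{proof}
A commutation induces an isomorphism $Z_\w\cong Z_{\w'}$ taking $C_\sigma$ to $C_{\sigma'}$. Duality of flags with respect to the antidiagonal bilinear form conjugates positions by the longest permutation. It exchanges the two directions of a braid move and preserves parity. So we may assume that the move replaces $s_is_{i+1}s_i$ by $s_{i+1}s_is_{i+1}$.

By \eqref{e:cell}, along a general arc each coordinate $z_l$ has order $1$ in $\eps$ if $y_l<y_l\w_l$, and order $0$ otherwise. The leading coefficients are general. The corresponding gallery of type $\w'$ differs only in the flags $V^{k+1}$ and $V^{k+2}$. The mask of its limit therefore agrees with $\sigma$ outside the three positions, and has the same product on them. This determines the mask unless the product is $e$ or $s_{i+1}$. The remaining cases are the old values $000$, $101$ and $010$, and in each it suffices to find the first new value.

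Let $f_1,f_2,f_3$ be columns $i,i+1,i+2$ of $g_k$. Their limits have pivots $(\alpha,\beta,\gamma)=(y_k(i),y_k(i+1),y_k(i+2))$. Let $f$ be column $i$ of $g_{k+3}$. The first new subspace is
\[ V^k_i+V^{k+3}_i=V^k_i+\langle f\rangle. \]
The first new mask value is $0$ if the limit of this subspace acquires the pivot $\beta$, and $1$ if it acquires $\gamma$. Write $z,z',z''$ for $z_{k+1},z_{k+2},z_{k+3}$, and $[\,\cdot\,]$ for the truth value of a statement. We compute:
\[
\begin{array}{c|l|l}
\text{values}&f&\text{orders of }z,z',z''\\ \hline
000&f_1+(z+z'')f_2+z'z''f_3&[\alpha<\beta],\ [\beta<\gamma],\ [\alpha<\beta]\\
101&(1+zz'')f_1+z''f_2+z'f_3&[\beta<\alpha],\ [\alpha<\gamma],\ [\alpha<\beta]\\
010&f_1+(z+z'z'')f_2+z''f_3&[\alpha<\beta],\ [\gamma<\beta],\ [\alpha<\gamma]
\end{array}
\]
In the first row, the ratio of the coefficient of $f_3$ to that of $f_2$ has order $[\beta<\gamma]$. So the new pivot is always $\beta$.

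In the other two rows, the coefficients of $f_2$ and $f_3$ have orders $[\alpha<\beta]$ and $[\alpha<\gamma]$. For the last row this uses that $\alpha<\beta$ implies $\gamma<\beta$ or $\alpha<\gamma$. The new pivot is then $\min(\beta,\gamma)$ if $\alpha$ lies between $\beta$ and $\gamma$, and $\max(\beta,\gamma)$ otherwise. It equals $\gamma$ exactly when $(\alpha,\beta,\gamma)$ has pattern $123$, $231$ or $312$. These are the even patterns, as required.
\end{proof}

\subsection{A discrepancy inequality}
Let $\omega$ be a nonzero rational form of top degree on a smooth variety, and let $C$ be an irreducible subvariety. Write $\omega=f\,dz_1\wedge\dots\wedge dz_d$ in local coordinates at a general point of $C$, and put
\[ A(C)=\codim C+\ord_Cf. \]
The following inequality is standard in birational geometry.

\begin{lemma}\label{l:discrepancy}
Let $Z$ and $Z'$ be birational smooth varieties, and suppose that $\ord_C$, for $C\subsetneq Z$, has center $\Lambda$ on $Z'$. Suppose that $\omega$ is regular at the generic point of $\Lambda$, and that this point lies in an irreducible subvariety $C'\subseteq Z'$. Then
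\[ A(C')\le A(C)-(\dim C'-\dim\Lambda). \]
\end{lemma}

\begin{proof}
Let $F$ be the exceptional divisor over $C$. In a chart of the blow-up one sees that $\omega$ has order $A(C)-1$ along $F$.

Choose local coordinates on $Z'$ with $\Lambda=\{z_1=\dots=z_c=0\}$, and write $\omega=f\,dz_1\wedge\dots\wedge dz_d$. The functions $z_1,\dots,z_c$ vanish on $F$, so $\ord_Ff\ge\ord_\Lambda f$. The form $dz_1\wedge\dots\wedge dz_c/(z_1\cdots z_c)$ has at most a simple pole along $F$. Hence $\omega$ has order at least $\ord_\Lambda f+c-1$ along $F$, that is, $A(\Lambda)\le A(C)$. Finally, $\ord_{C'}f\le\ord_\Lambda f$ by upper semicontinuity of multiplicity.
\end{proof}

\section{The construction on an arbitrary reduced expression}\label{s:any}

\subsection{The starting mask}
Given $k$, order the values $1,\dots,n$ by
\[ k\succ k-1\succ\dots\succ1\succ n\succ n-1\succ\dots\succ k+1. \]
A {\bf $(j,m,k)$-pass} on a permutation examines the pairs of positions $(m-1,m)$, $(m-2,m-1),\dots,(j,j+1)$ in turn. It puts the $\succ$-larger entry of each pair on the left, recording $1$ for an exchange and $0$ otherwise.

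For $x\le w$ we define a mask $\tau_x$ on $\w^\circ$ in two runs.
\begin{enumerate}
\item Starting from $x$, perform the $(j,b_j,a_j)$-pass for $j=1,\dots,n$. The recorded bits are the values of $\tau_x$ on $\sv_n\cdots\sv_1$, from right to left. Call the final permutation $\kappa$.
\item Starting from $e$, perform the $(j,a_j,\kappa(j))$-pass for $j=1,\dots,n$. The recorded bits are the values of $\tau_x$ on $\su_1\cdots\su_n$, from left to right.
\end{enumerate}
The count in the proof of Lemma~\ref{l:sort} shows that $\kappa(j)\le a_j$. So the $j$th pass of the second run finds $\kappa(j)$ among positions $j,\dots,a_j$ and brings it to position $j$. Both runs end at $\kappa$, and $\tau_x$ is a mask for $x$.

To interpret $\tau_x$ we work over $\X_w$. Let $\tilde Z_\w$ and $\tilde C_\sigma$ be the pullbacks of $Z_\w$ and $C_\sigma$ along the smooth map $\X_w\to X_w$. Lemma~\ref{l:transport} holds for these as well. Also let
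\[ Y=\{(K,g):K\text{ a complete flag},\ g\in\GL_n,\ K_j\subseteq E_{a_j}\cap gE_{b_j}\text{ for all }j\}. \]
This is the part over $\X_w$ of the Kempf--Laksov resolution of $\Omega$ \cite{KeL}, whose points are the chains $K_1\subset\dots\subset K_n$ with $\dim K_j=j$ and $K_j\subseteq G_{m_j}$. The fiber $Y_x$ over the matrix $x$ is a tower of projective bundles, so it is irreducible.

\begin{lemma}\label{l:start}
The limit in $\tilde Z_{\w^\circ}$ of a general arc through $Y_x$ lies in $\tilde C_{\tau_x}$.
\end{lemma}

\begin{proof}
To {\bf insert} a vector $f\in V_m$ into a flag $V$ down to level $j$ means to replace $V_i$ by $V_{i-1}+\langle f\rangle$, successively for $i=m-1,\dots,j$. We first show that insertions perform passes.

Suppose $V$ depends on $\eps$, the space $V_m$ is constant, and the limit $V(0)$ has position $y$. Take $f=f_0+\eps f_1$, with $f_0$ general in $V_m\cap E_k$ and $f_1$ general in $V_m$. If one of $y(i),\dots,y(m)$ is at most $k$, then $f_0\notin V_{i-1}(0)$. The limit of $V_{i-1}+\langle f\rangle$ is then $V_{i-1}(0)+\langle f_0\rangle$, and its new pivot is the largest such entry. Otherwise $f_0\in V_{i-1}(0)$, so $f\equiv\eps(f_1+f_2)$ modulo $V_{i-1}$, with $f_2\in V_m[[\eps]]$ independent of $f_1$. The limit then adds a general vector of $V_m$, and the new pivot is the largest of $y(i),\dots,y(m)$. In both cases the new pivot is the $\succ$-largest of these entries. So the positions of the successive limit flags are those of the $(j,m,k)$-pass on $y$.

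Let $\mathcal A$ be the space of matrices whose $j$th column lies in $E_{a_j}$ for each $j$, and define $\mathcal B$ likewise using $b_j$. On invertible pairs $(u,v)\in\mathcal A\times\mathcal B$, the map $(u,v)\mapsto(uE,uv^{-1})$ is a principal $B$-bundle over $Y$. The preimage of $Y_x$ is given by $u=xv$. A general arc through $Y_x$ is therefore represented by
\[ u=u_0+\eps u_1,\qquad v=x^{-1}u_0+\eps v_1,\qquad g=uv^{-1}. \]
Here $u_1\in\mathcal A$ and $v_1\in\mathcal B$ are general, and column $j$ of $u_0$ is general in $E_{a_j}\cap xE_{b_j}$.

Starting from $E$, insert column $j$ of $u$ down to level $j$ with $m=a_j$, for $j=1,\dots,n$. Do the same starting from $gE$, with $m=b_j$. Both procedures end at $uE$. The first, followed by the reverse of the second, is a gallery of type $\w^\circ$ from $E$ to $gE$. It is the only one, because the generic point of the arc lies over $BwB$.

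In the second procedure we may multiply everything by $xg^{-1}$, which tends to the identity. We are then inserting the columns of $u_0+\eps xv_1$ into $xE$, and $V_{b_j}=xE_{b_j}$ at step $j$. The positions of the limits are thus given by the first run. In particular $u_0\in B\kappa B$.

In the first procedure, the positions of the limits do not change when $u$ is multiplied on either side by a constant element of $B$, and such multiplication preserves $\mathcal A$. For general $u_1$, they are therefore the same for every $u_0\in B\kappa B$. So we may replace $u_0$ by a general element of $B\kappa$, whose $j$th column is general in $E_{\kappa(j)}$. Since $V_{a_j}=E_{a_j}$ at step $j$, the positions of the limits are given by the second run.
\end{proof}

\subsection{The number of defects}
Define $H_{x,w}(q)$ by writing the Hilbert series of the tangent cone of $X_w$ at $xE$ as $H_{x,w}(q)/(1-q)^{\ell(w)}$.

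\begin{theorem}[Li--Yong {\cite[Theorem 1.2]{LY}}]\label{t:ly}
If $w$ is covexillary and $x\le w$, then $\deg H_{x,w}=\deg P_{x,w}$.
\end{theorem}

\begin{lemma}\label{l:form}
For $x\le w$ there are a neighborhood $U$ of $x$ in $\X_w$ and a nonzero form $\omega$ of top degree, regular on every resolution of $U$, such that
\[ A(Y_x)=\dim\X_w-\deg P_{x,w}. \]
\end{lemma}

\begin{proof}
Let $L\subset\C^{2n}$ be the graph of $x$. Choose a complement $N$ with $G_m=(G_m\cap L)\oplus(G_m\cap N)$ for all $m$. The subspaces transverse to $N$ form the affine space $\operatorname{Hom}(L,N)$. Scaling $N$ preserves the flag $G$, so $\Omega$ meets this affine space in a cone $\Gamma$ with vertex $L$. Put $U=\Gamma\cap\X_w$ and $d=\dim\X_w$.

Since $\X_w$ is locally the product of $X_w$ and $B$, the coordinate ring of $\Gamma$ has Hilbert series $H_{x,w}(q)/(1-q)^d$. Schubert varieties are Cohen--Macaulay with rational singularities \cite[Section 3.4]{BK}. The graded canonical module of $\Gamma$ is the module of top forms on its smooth locus. It has Hilbert series $q^dH_{x,w}(q^{-1})/(1-q)^d$ by \cite[Theorem 4.4.5]{BH}. So there is a nonzero homogeneous form $\omega$ of degree $d-\deg H_{x,w}$. Because the singularities are rational, it is regular on every resolution.

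Over $\Gamma$, the Kempf--Laksov resolution consists of the pairs $(K,\phi)$, where $K$ is a flag in $L$ with $K_j\subseteq G_{m_j}$, and $\phi\in\operatorname{Hom}(L,N)$ satisfies $\phi(K_j)\subseteq G_{m_j}\cap N$. This is a vector bundle with zero section $Y_x$, on which scaling is scalar multiplication. Let $r=\codim Y_x$ be its rank. In a local trivialization, the coefficient of $\omega$ is homogeneous of degree $\deg\omega-r$ in the fiber coordinates. Thus $A(Y_x)=\deg\omega$, and Theorem~\ref{t:ly} finishes the proof.
\end{proof}

\begin{proposition}\label{p:defects}
Every mask obtained from $\tau_x$ by a sequence of transports has at least $\deg P_{x,w}$ defects.
\end{proposition}

\begin{proof}
We may assume $x<w$. Take $\omega$ and $U$ as in Lemma~\ref{l:form}. For any mask $\sigma$ for $x$, the map $\tilde C_\sigma\to BxB$ is $B\times B$-equivariant. It is therefore surjective, with fibers of codimension $\dim BxB$ in $\tilde C_\sigma$. In particular, the generic point of $\tilde C_\sigma$ lies over $U$.

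The center of $\ord_{Y_x}$ on $\tilde Z_{\w^\circ}$ lies over $x$. By Lemma~\ref{l:start}, its generic point lies in $\tilde C_{\tau_x}$. Lemma~\ref{l:discrepancy} gives
\[ A(\tilde C_{\tau_x})\le A(Y_x)-\dim BxB=\ell(w)-\ell(x)-\deg P_{x,w}. \]

Now let $\sigma'$ be the transport of a mask $\sigma$ for $x$. The center of $\ord_{\tilde C_\sigma}$ on $\tilde Z_{\w'}$ dominates $BxB$, so $\omega$ is regular at its generic point. Lemmas~\ref{l:transport} and~\ref{l:discrepancy} give $A(\tilde C_{\sigma'})\le A(\tilde C_\sigma)$.

Hence the displayed bound holds for every mask $\sigma$ in the sequence. As $\omega$ is regular at the generic point of $\tilde C_\sigma$, equation \eqref{e:dim} yields
\[ \ell(w)-\ell(x)-d(\sigma)=\codim\tilde C_\sigma\le A(\tilde C_\sigma)\le\ell(w)-\ell(x)-\deg P_{x,w}.\qedhere \]
\end{proof}

\subsection{The mask set}
Let $\w$ be any reduced expression for $w$, and let $s$ be its last letter. Fix a sequence of moves from $\w^\circ$ to $\w$. For each $x\le w$ with $xs<x$, do the following.
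\begin{enumerate}
\item Transport $\tau_x$ to $\w$, and list the defects of the resulting mask in increasing order.
\item Starting at the beginning of the list, cut off consecutive segments $Q_1,\dots,Q_n$ of lengths $\bar t_1(x),\dots,\bar t_n(x)$.
\item For $t\in\mathcal T(x)$, let $D_x(t)$ consist of the first $t_j$ elements of each $Q_j$. Set $D_{xs}(t)=D_x(t)$.
\end{enumerate}
Step (2) is possible by Proposition~\ref{p:defects} and \eqref{e:degree}. By \eqref{e:descent}, the set $D_x(t)$ is now defined for all $x\le w$ and $t\in\mathcal T(x)$.

\begin{theorem}\label{t:main}
Let $w\in S_n$ be covexillary and let $\w$ be any reduced expression for $w$. Then
\[ \E_\w=\{\sigma(x,D_x(t)):x\le w,\ t\in\mathcal T(x)\} \]
is bounded and admissible, so
\[ C'_w=q^{-\ell(w)/2}\sum_{\sigma\in\E_\w}q^{d(\sigma)}T_{\w^\sigma}. \]
If the moves are chosen by Lemma~\ref{l:moves}, then membership in $\E_\w$ can be decided in time polynomial in $n$.
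\end{theorem}

\begin{proof}
Let $xs<x\le w$. Each $D_x(t)$ is contained in the defect set of a mask for $x$. By Lemma~\ref{l:backward}(2), it lies in both $\Delta_x(\w)$ and $\Delta_{xs}(\w)$. The map $t\mapsto D_x(t)$ is injective and $|D_x(t)|=|t|$. Theorem~\ref{t:lascoux} and Lemma~\ref{l:criterion} now give the first assertion.

To test a mask $\sigma$, let $x$ be the longer of $\w^\sigma$ and $\w^\sigma s$. Computing $\bar t(x)$ and $\tau_x$ and performing $O(n^4)$ transports yields the segments $Q_j$. Then $\sigma\in\E_\w$ exactly when its defect set is a union of initial parts of the $Q_j$ whose lengths form a labelling.
\end{proof}

\begin{example}
In Example~\ref{x:standard}, the first run gives $\kappa=23145$, and $\tau_x=1101010$. Let $\w=s_1s_2s_4s_3s_4s_2s_1$, which differs from $\w^\circ$ by one braid move. The three relevant entries of $y_2=23145$ are $(1,4,5)$, so the move is even and $010$ becomes $100$. The transported mask $1110010$ has defects $5,6,7$. Thus $Q_1=\{5\}$ and $Q_2=\{6\}$. The masks for $x=21354$ in $\E_\w$ are those with defect sets $\emptyset$, $\{5\}$, $\{6\}$ and $\{5,6\}$.
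\end{example}

We do not claim that $\E_\w$ is monotone. The next section shows that a monotone choice always exists.

\section{A monotone mask set for every Coxeter group}\label{s:general}

Let $\w$ be a reduced expression for $w\neq e$ in any Coxeter group, which we may assume has finite rank. Fix a reflection faithful real representation as in \cite{EW}. Let $R$ be its ring of polynomial functions, with linear forms in degree $1$, and let $R_+$ be the ideal of positive degree elements. Set
\[ M=R\otimes_{R^{\w_1}}R\otimes_{R^{\w_2}}\cdots\otimes_{R^{\w_\ell}}R. \]
Let $\xi_k\in M$ have the simple root $\alpha_{\w_k}$ in the $k$th tensor factor and $1$ in all others. The monomials $\xi^D=\prod_{k\in D}\xi_k$ form a basis of $M$ as a right $R$-module. Order them by declaring $\xi^{D'}$ {\bf smaller} than $\xi^D$ when the largest element of the symmetric difference lies in $D'$.

Let $I$ be the indecomposable direct summand of $M$ that is nonzero in degree $0$. There is a canonical degree-preserving projection $M\to I$, described in \cite[Section 2.6]{LW}.

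Over the fraction field of $R$, a Soergel bimodule $N$ splits into summands indexed by $x\in W$. On the $x$th summand, right multiplication by $f$ equals left multiplication by $x(f)$. Write $\nu_x$ for the $x$th component of $\nu\in N$, write $N^x$ for the module of all such components, and put $\overline{N^x}=N^x/R_+N^x$. We use two known facts.
\begin{enumerate}
\item[(a)] Suppose $x<y$ and $yx^{-1}$ is a reflection with root $\alpha$. If $\nu_x=0$, then $\nu_y\in\alpha N^y$.
\item[(b)] The Hilbert series of $\overline{I^x}$ is $P_{x,w}(q)$.
\end{enumerate}
Fact (a) holds because indecomposable Soergel bimodules are the global sections of Braden--MacPherson sheaves \cite{BM,Fi}. Fact (b) is Soergel's conjecture, proved in \cite{EW}.

The monomials $\xi^D$ span $\overline{M^x}$ over $\mathbb R$, and hence span its quotient $\overline{I^x}$. Let $\mathcal D_x$ be the family of sets $D$ for which the image of $\xi^D$ in $\overline{I^x}$ is not a linear combination of the images of smaller monomials.

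\begin{lemma}\label{l:monomials}
If $D\notin\Delta_x(\w)$, then in $\overline{M^x}$ the monomial $\xi^D$ is a linear combination of smaller monomials.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$, the hypothesis says that $x\ne e$, and then $M^x=0$.

Otherwise write $\w=\w's$ and $M=N\otimes_{R^s}R$. Let $x_-<x_+$ be the two elements of $\{x,xs\}$. The map $\nu\otimes f\mapsto x(f)(\nu_{x_-},\nu_{x_+})$ identifies $M^x$ with the image of $N$ in $N^{x_-}\oplus N^{x_+}$. Put $\alpha=x_-(\alpha_s)$. The operator $\xi_\ell-\alpha$ acts as $0$ on the first summand and as $-2\alpha$ on the second. By (a), its image on $M^x$ is the kernel of $M^x\to N^{x_-}$. It follows that
\[ \overline{M^x}/\xi_\ell\overline{M^x}=\overline{N^{x_-}}, \]
and that multiplication by $\xi_\ell$ induces a surjection $\overline{N^{x_+}}\to\xi_\ell\overline{M^x}$. In particular, $\xi_\ell\overline{M^x}$ is spanned by monomials that contain $\xi_\ell$.

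If $\ell\notin D$, then $D\notin\Delta_{x_-}(\w')$ by Lemma~\ref{l:backward}. By induction, $\xi^D$ is a combination of smaller monomials modulo $\xi_\ell\overline{M^x}$, and every monomial containing $\xi_\ell$ is smaller than $\xi^D$. If $\ell\in D$, then $D\setminus\{\ell\}\notin\Delta_{x_+}(\w')$. We then multiply the relation in $\overline{N^{x_+}}$ given by induction by $\xi_\ell$.
\end{proof}

\begin{theorem}\label{t:general}
For every reduced expression $\w$ in every Coxeter group, the set $\{\sigma(x,D):x\le w,\ D\in\mathcal D_x\}$ is bounded, admissible and monotone.
\end{theorem}

\begin{proof}
Lemma~\ref{l:monomials} gives $\mathcal D_x\subseteq\Delta_x(\w)$. The monomials indexed by $\mathcal D_x$ form a homogeneous basis of $\overline{I^x}$, so $\sum_{D\in\mathcal D_x}q^{|D|}=P_{x,w}(q)$ by (b).

Suppose $y$ covers $x$, and let $\nu\in I$ satisfy $\nu_x\in R_+I^x$. After subtracting an element of $R_+I$ we have $\nu_x=0$, so $\nu_y\in R_+I^y$ by (a). Hence for all $x\le y$, every linear relation among the monomials in $\overline{I^x}$ also holds in $\overline{I^y}$. This is the argument behind the monotonicity of Kazhdan--Lusztig polynomials in \cite{BM}; see also \cite{P}. It shows that $\mathcal D_y\subseteq\mathcal D_x$, so the set is monotone.

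Finally, $\mathcal D_x$ and $\mathcal D_{x\w_\ell}$ are nested and have the same cardinality. They are therefore equal, and Lemma~\ref{l:criterion} applies.
\end{proof}

\end{document}
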